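\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hU}{\widehat U(\mathfrak g)}
\newcommand{\hR}{\widehat R}
\newcommand{\hcR}{\widehat{\mathcal R}}

\begin{document}

\title[A short proof of formal integration]{A short proof of the formal integration theorem for Rota-Baxter Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Goncharov, Kolesnikov, Sheng and Tang that a filtered Rota-Baxter Lie algebra integrates to a Rota-Baxter group. We read the recursion defining their operator as an intertwining relation and exponentiate it. The resulting identity shows both that the operator is well defined and that it is a Rota-Baxter operator. No Hopf algebra structure is needed, and the only results quoted are the Poincar\'e-Birkhoff-Witt and Baker-Campbell-Hausdorff theorems. The formula for the operator in terms of the post-Lie Magnus expansion follows from the same computation.
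\end{abstract}

\keywords{Rota-Baxter Lie algebra, Rota-Baxter group, formal integration, Magnus expansion}
\subjclass[2020]{17B38, 17B35, 22E60}

\maketitle

\tableofcontents

\section{Introduction}

Rota-Baxter operators go back to Baxter's work in probability \cite{Bax}. On a Lie algebra, an operator of weight 1 is equivalent to a solution of the modified Yang-Baxter equation, and Semenov-Tian-Shansky \cite{STS} used such solutions to factorize the elements of a Lie group near the identity. Guo, Lang and Sheng \cite{GLS} defined Rota-Baxter operators on groups and showed that smooth ones differentiate to operators of weight 1. Jiang, Sheng and Zhu studied the opposite passage, locally in \cite{JSZ} and globally in \cite{JSZ2}. For the related integration of post-Lie algebras, see \cite{BGST,Tr}.

Goncharov, Kolesnikov, Sheng and Tang \cite{GKST} solved the integration problem for filtered Lie algebras. A Rota-Baxter operator $R$ on $\g$ has a recursively defined extension $\cR$ to $U(\g)$, due to Goncharov \cite{Gon}. The main theorem of \cite{GKST} states that, after completion, $\fR=\log\circ\,\hcR\circ\exp$ is a Rota-Baxter operator on the Baker-Campbell-Hausdorff group $(\hg,*)$. Its proof starts from the results of \cite{Gon} that $\cR$ is a coalgebra map and satisfies a Hopf algebra version of the Rota-Baxter identity. It identifies a second product on $U(\g)$ with that of another enveloping algebra \cite{ELM,Gon}, compares the two filtrations, completes the Hopf algebra structure, and restricts to group-like elements, which are described by a theorem of Quillen \cite{Qu}. This is the only earlier proof of the theorem that we know. The recent analogue for the formal completion of an algebraic group \cite[Section 3]{BGW} rests on the same results of \cite{Gon}.

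In this paper, we show that all of these steps can be omitted. The recursion defining $\cR$ says that $\cR$ intertwines two linear operators, so its completion intertwines their exponentials. Given $x\in\hg$, successive approximation provides $u\in\hg$ such that $r=\hR(u)$ satisfies $u+r=x*r$. The proof is then the following chain of identities, in which $h\in\hU$ is arbitrary:
\[
\begin{array}{c@{\qquad}l}
\hcR\big((u+r)h-hr\big)=r\,\hcR(h) & \text{(the recursion)}\\[1mm]
\Downarrow & \\[1mm]
\hcR\big(e^{u+r}he^{-r}\big)=e^{r}\,\hcR(h) & \text{(its exponential)}\\[1mm]
\Downarrow & \\[1mm]
\hcR\big(e^{x}e^{r}he^{-r}\big)=e^{r}\,\hcR(h) & \text{(the choice of $u$).}
\end{array}
\]
For $h=1$ the last line says that $\fR(x)=r$, which lies in $\hg$. For $h=e^y$ it is the Rota-Baxter identity in $(\hg,*)$. We also prove that $\cR$ exists and preserves the filtration, so no result of \cite{Gon} or \cite{GKST} is assumed.

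The auxiliary ideas are known. Our construction of $\cR$ uses the subalgebra of $\g\oplus\g$ from \cite{STS} and a linear isomorphism of enveloping algebras due to Reshetikhin and Semenov-Tian-Shansky \cite{RSTS}; see also \cite{EMM}, and compare \cite[Section 4]{Gon} and \cite[Proposition 3.8]{Li}. The induction showing that $\cR$ preserves the filtration is the one in \cite{GKST}. The equation for $u$ is a form of the BCH-recursion studied by Ebrahimi-Fard, Guo and Manchon \cite{EGM}, and the resulting factorization of $e^x$ appears in \cite[Section 4]{EMM}. Our contribution is to exponentiate the recursion while keeping $h$ arbitrary, which makes the Hopf algebra theory unnecessary.

Section \ref{sec:pre} fixes notation and states the two classical theorems that we use. Section \ref{sec:int} constructs $\cR$ and proves the integration theorem. Section \ref{sec:mag} recovers the expression for $\fR$ through the post-Lie Magnus expansion.

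All vector spaces are over a field of characteristic zero, and may have infinite dimension.

\section{Preliminaries: filtered Lie algebras and their groups}\label{sec:pre}

In this section, we review the standard construction of the group $(\hg,*)$, which is needed to state the theorem.

\begin{defi}
A {\bf filtered Lie algebra} is a Lie algebra $\g$ with subspaces $\g=\F_1\g\supset\F_2\g\supset\cdots$ such that $[\F_m\g,\F_n\g]\subset\F_{m+n}\g$. Its {\bf completion} is $\hg=\varprojlim\g/\F_n\g$, and $\g$ is {\bf complete} if the natural map $\g\to\hg$ is bijective.
\end{defi}

A product $x_1\cdots x_k\in U(\g)$ of elements of $\g$ is called a monomial of {\bf length} $k$. It has {\bf weight at least} $n$ if $x_i\in\F_{n_i}\g$ with $n_1+\cdots+n_k\geq n$. Let $\F_nU(\g)$ be the span of the monomials of weight at least $n$. Then $\F_0U(\g)=U(\g)$ and $\F_mU(\g)\cdot\F_nU(\g)\subset\F_{m+n}U(\g)$. Put $\hU=\varprojlim U(\g)/\F_nU(\g)$. Both completions are filtered by the kernels of their natural projections, and carry the corresponding topology. A linear map $f$ that preserves filtrations induces a continuous linear map $\widehat f$ of the completions, which again preserves filtrations.

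We quote the following two results from \cite[Part I, Chapters III and IV]{Ser}.

\begin{thm}[Poincar\'e-Birkhoff-Witt]\label{thm:PBW}
Fix a totally ordered basis of a Lie algebra. For each $k$, the ordered monomials of length at most $k$ in this basis form a basis of the span of all monomials of length at most $k$ in the enveloping algebra.
\end{thm}

\begin{thm}[Baker-Campbell-Hausdorff]\label{thm:BCH}
As power series in noncommuting variables,
\[
\log(e^Xe^Y)=X+Y+\sum_{k\geq2}C_k(X,Y),
\]
where $C_k$ is a homogeneous Lie polynomial of degree $k$ with rational coefficients.
\end{thm}

\begin{lem}
For $n\geq1$ we have $\g\cap\F_nU(\g)=\F_n\g$. Hence $\hg$ embeds in $\F_1\hU$.
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. For the other one, we may pass to $\g/\F_n\g$ and assume that $\F_n\g=0$. Choose an ordered basis of $\g$ containing a basis of each $\F_i\g$. Reordering by $ab=ba+[a,b]$ does not lower weights, so $\F_nU(\g)$ is spanned by ordered monomials of weight at least $n$. None of these has length one, so $\g\cap\F_nU(\g)=0$ by Theorem \ref{thm:PBW}.
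\end{proof}

The series $\exp$ and $\log$ are mutually inverse bijections between $\F_1\hU$ and $1+\F_1\hU$. For $x,y\in\hg$, the series
\begin{equation}\label{eq:BCH}
x*y=x+y+\sum_{k\geq2}C_k(x,y)
\end{equation}
converges in $\hg$, and $e^{x*y}=e^xe^y$ by Theorem \ref{thm:BCH}. Thus $(\hg,*)$ is a group with identity $0$, in which the inverse of $x$ is $-x$.

\section{Formal integration of filtered Rota-Baxter Lie algebras}\label{sec:int}

In this section, we first extend a Rota-Baxter operator to a linear map on $U(\g)$, and then obtain the integration theorem by exponentiating the relation that defines this map.

\begin{defi}[\cite{GKST}]
A {\bf filtered Rota-Baxter Lie algebra} $(\g,\F_\bullet\g,R)$ consists of a filtered Lie algebra and a linear map $R:\g\to\g$ such that $R(\F_n\g)\subset\F_n\g$ for all $n$ and
\begin{equation}\label{eq:RB}
[R(x),R(y)]=R\big([R(x),y]+[x,R(y)]+[x,y]\big),\quad\forall x,y\in\g.
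\end{equation}
\end{defi}

\begin{defi}[\cite{GLS}]
A {\bf Rota-Baxter operator on a group} $G$ is a map $\fR:G\to G$ such that $\fR(a)\fR(b)=\fR\big(a\fR(a)b\fR(a)^{-1}\big)$ for all $a,b\in G$. One then calls $(G,\fR)$ a {\bf Rota-Baxter group}.
\end{defi}

Fix a filtered Rota-Baxter Lie algebra $(\g,\F_\bullet\g,R)$. The extension $\cR$ in \cite{Gon,GKST} is defined by
\begin{equation}\label{eq:rec}
\cR(1)=1,\qquad \cR(xh)=R(x)\cR(h)-\cR([R(x),h]),\quad\forall x\in\g,\ h\in U(\g).
\end{equation}
The case $h=1$ gives $\cR|_\g=R$. If we put
\[
D_x(h)=xh+[R(x),h]=\big(x+R(x)\big)h-hR(x),
\]
then the second equation in \eqref{eq:rec} reads
\begin{equation}\label{eq:int}
\cR(D_x(h))=R(x)\cR(h).
\end{equation}

\begin{pro}\label{pro:ext}
There is a unique linear map $\cR:U(\g)\to U(\g)$ satisfying \eqref{eq:rec}, and it preserves the filtration.
\end{pro}

\begin{proof}
For $x\in\g$, put $\tilde x=(x+R(x),R(x))\in\g\oplus\g$. By \eqref{eq:RB}, we have $[\tilde x,\tilde y]=\tilde z$, where $z=[R(x),y]+[x,R(y)]+[x,y]$. So $x\mapsto\tilde x$ is a linear isomorphism from $\g$ onto a Lie subalgebra $\h$ of $\g\oplus\g$. The Lie algebra $\g\oplus\g$ acts on $U(\g)$ by $(a,b)\cdot h=ah-hb$, and $\tilde x$ acts as $D_x$. Define $\phi:U(\h)\to U(\g)$ by $\phi(w)=w\cdot1$. The derivation $[R(x),\cdot\,]$ does not increase lengths, so
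\[
\phi(\tilde x_1\cdots\tilde x_k)=D_{x_1}\cdots D_{x_k}(1)=x_1\cdots x_k+(\text{monomials of length less than }k).
\]
Thus $\phi$ is unitriangular in the bases given by Theorem \ref{thm:PBW}, and hence bijective. Let $\psi:U(\h)\to U(\g)$ be the algebra homomorphism induced by the second projection $\tilde x\mapsto R(x)$, and set $\cR=\psi\circ\phi^{-1}$. Then $\cR(1)=1$, and for $h=\phi(w)$ we get
\[
\cR(D_x(h))=\cR(\phi(\tilde xw))=\psi(\tilde xw)=R(x)\cR(h).
\]
This proves existence.

Now let $x\in\F_i\g$, and let $h$ be a monomial of weight at least $j$. By the Leibniz rule, $[R(x),h]$ is a sum of monomials of the same length as $h$ and of weight at least $i+j$. Induction on length in \eqref{eq:rec} therefore shows that $\cR(xh)$ is uniquely determined and lies in $\F_{i+j}U(\g)$.
\end{proof}

In particular, $R$ and $\cR$ induce continuous linear maps $\hR$ on $\hg$ and $\hcR$ on $\hU$. The following is the main theorem of \cite{GKST}.

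\begin{thm}\label{thm:main}
For every filtered Rota-Baxter Lie algebra $(\g,\F_\bullet\g,R)$, the formula
\begin{equation}\label{eq:main}
\fR(x)=\log\big(\hcR(\exp(x))\big)
\end{equation}
defines a map $\fR:\hg\to\hg$, and this map is a Rota-Baxter operator on the group $(\hg,*)$. In particular, $(\g,*,\fR)$ is a Rota-Baxter group when $\g$ is complete.
\end{thm}

The proof combines two observations.

\begin{pro}\label{pro:exp}
Let $u\in\hg$ and $r=\hR(u)$. Then
\[
\hcR\big(e^{u+r}he^{-r}\big)=e^r\,\hcR(h),\quad\forall h\in\hU.
\]
\end{pro}

\begin{proof}
Put $D_u(h)=(u+r)h-hr$. By continuity, \eqref{eq:int} gives $\hcR(D_u(h))=r\hcR(h)$ for all $h\in\hU$. Hence $\hcR(D_u^k(h))=r^k\hcR(h)$ for all $k\geq0$. Left multiplication by $u+r$ and right multiplication by $-r$ commute, and both raise the filtration degree, so
\begin{equation}\label{eq:expD}
\sum_{k\geq0}\frac{1}{k!}D_u^k(h)=e^{u+r}he^{-r}.
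\end{equation}
It remains to apply the continuous linear map $\hcR$ to this series.
\end{proof}

\begin{pro}\label{pro:fix}
For every $x\in\hg$, there is a unique $u\in\hg$ such that $u+\hR(u)=x*\hR(u)$.
\end{pro}

\begin{proof}
By \eqref{eq:BCH}, the equation says that $u$ is a fixed point of the map
\begin{equation}\label{eq:T}
T:\hg\to\hg,\qquad T(u)=x+\sum_{k\geq2}C_k\big(x,\hR(u)\big).
\end{equation}
Since $\hR$ preserves the filtration and every $C_k$ has degree at least two, $u-v\in\F_n\hg$ implies $T(u)-T(v)\in\F_{n+1}\hg$. As $\hg=\F_1\hg$ is complete, the iterates $T^n(0)$ converge to a fixed point. Two fixed points differ by an element of $\bigcap_n\F_n\hg=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Given $x\in\hg$, take $u$ as in Proposition \ref{pro:fix} and put $r=\hR(u)$. Then $e^{u+r}=e^xe^r$, so Proposition \ref{pro:exp} becomes
\begin{equation}\label{eq:key}
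\hcR\big(e^xe^rhe^{-r}\big)=e^r\,\hcR(h),\quad\forall h\in\hU.
\end{equation}
Taking $h=1$ gives $\hcR(e^x)=e^r$. Hence $\fR(x)$ is defined and equals $r\in\hg$. Since $x$ was arbitrary, $\fR$ maps $\hg$ to $\hg$. Now take $h=e^y$ with $y\in\hg$, and apply $\log$ to \eqref{eq:key}. The result is
\[
\fR\big(x*\fR(x)*y*(-\fR(x))\big)=\fR(x)*\fR(y),
\]
which is the Rota-Baxter identity in $(\hg,*)$.
\end{proof}

\begin{rmk}
Another natural route is to integrate the graph of $R$, as is done locally for Lie groups in \cite{STS,JSZ}. The completion $\widehat\h=\{(u+\hR(u),\hR(u))\mid u\in\hg\}$ of $\h$ is a closed Lie subalgebra of $\hg\oplus\hg$, hence a subgroup under $*$. By Proposition \ref{pro:fix}, it contains exactly one pair $(x*r,r)$ for each $x$, and multiplying two such pairs shows that $x\mapsto r$ is a Rota-Baxter operator. To reach Theorem \ref{thm:main} in this way, one must still identify this operator with \eqref{eq:main}. That is the case $h=1$ of Proposition \ref{pro:exp}. Since the same argument handles every $h$, the subgroup can be dispensed with.
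\end{rmk}

\section{The post-Lie Magnus expansion}\label{sec:mag}

In this section, we identify the element $u$ of Proposition \ref{pro:fix} and deduce the explicit formula for $\fR$ found in \cite{GKST}.

The {\bf post-Lie Magnus expansion} of $x\in\hg$ is defined in \cite{GKST} as the element $\Omega(x)\in\hg$ with $\exp_\star(\Omega(x))=e^x$. Here $\exp_\star$ is the exponential series for the completion of the product $a\star b=a_{(1)}\cR(a_{(2)})\,b\,S(\cR(a_{(3)}))$ on $U(\g)$, written in Sweedler's notation with antipode $S$. For $u\in\g$, this product is simply $u\star h=uh+R(u)h-hR(u)=D_u(h)$. The definition therefore amounts to
\[
\exp_\star(u)=\sum_{k\geq0}\frac1{k!}D_u^k(1),\quad\forall u\in\hg,
\]
and we need nothing else about $\star$.

\begin{thm}\label{thm:mag}
For every $x\in\hg$, there is a unique $\Omega(x)\in\hg$ with $\exp_\star(\Omega(x))=e^x$. It is the fixed point of \eqref{eq:T}, and $\fR=\hR\circ\Omega$.
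\end{thm}

\begin{proof}
By \eqref{eq:expD}, we have $\exp_\star(u)=e^{u+\hR(u)}e^{-\hR(u)}$. Thus $\exp_\star(u)=e^x$ if and only if $u+\hR(u)=x*\hR(u)$. This equation has a unique solution $u$ by Proposition \ref{pro:fix}, and the proof of Theorem \ref{thm:main} showed that $\fR(x)=\hR(u)$.
\end{proof}

\begin{rmk}
The factorization of $\exp_\star(u)$ used here is that of \cite[Section 4]{EMM}. For associative Rota-Baxter algebras, the agreement of the post-Lie Magnus expansion with the BCH-recursion is due to Al-Kaabi, Ebrahimi-Fard and Manchon \cite[Theorem 5.3]{AEM}.
\end{rmk}

\begin{ex}
Suppose that $\F_4\g=0$. Then the fixed point equation is
\[
u=x+\frac12[x,R(u)]+\frac1{12}[x,[x,R(u)]]+\frac1{12}[R(u),[R(u),x]].
\]
It gives $u\equiv x$ modulo $\F_2\g$, and then $u\equiv x-\frac12[R(x),x]$ modulo $\F_3\g$. One more substitution yields
\[
\Omega(x)=x-\frac12[R(x),x]+\frac14[R([R(x),x]),x]+\frac1{12}[[R(x),x],x]+\frac1{12}[R(x),[R(x),x]],
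\]
and $\fR(x)=R(\Omega(x))$. These are the terms of $\Omega$ that are computed in \cite{GKST} from products in $U(\g)$.
\end{ex}

\end{document}
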